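\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\La}{\widehat{\lambda}}
\newcommand{\lt}{\widetilde{\lambda}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\CO}{\mathcal{C}^{\mathrm{Twist}}(\widehat{\lambda})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short construction of cataclysms for Anosov representations}
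\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of Dreyer's cataclysm deformations of an Anosov representation $\rho\colon\pi_1(S)\to\PSL_n(\R)$ along a maximal geodesic lamination. We characterize the shearing maps by a H\"older regularity property. Their composition law, the fibres of the cataclysm map and the variation of the length functions then follow with no further convergence estimate. The cataclysm map is not always injective, contrary to the original statement. It is injective exactly when the flag triple of each complementary triangle has finite stabilizer, which holds for all Hitchin representations.
\end{abstract}
\maketitle

Throughout, $S$ is a closed, connected, oriented hyperbolic surface with fundamental group $\Gamma$. Labourie \cite{La} singled out the \emph{Anosov representations} $\rho\colon\Gamma\to\PSL_n(\R)$ by a dynamical condition, recalled in \S\ref{sec:Anosov}. He proved that they form an open set, that this set contains the Hitchin components, and that each such $\rho$ has an equivariant H\"older flag curve $\F_\rho\colon\partial_\infty\St\to\mathrm{Flag}(\R^n)$. We write $\Rep^{\mathrm{Anosov}}_{\PSL_n(\R)}(S)$ for the space of their conjugacy classes.

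For $n=2$ these are the Fuchsian representations. Thurston \cite{Th} and Bonahon \cite{Bo1} deformed them by \emph{cataclysms}, which slide the triangles complementary to a maximal geodesic lamination $\lambda$ past one another. Dreyer \cite{Dr} extended cataclysms to all $n$. His parameters form the space $\CO$ of transverse $n$--twisted cocycles for the orientation cover $\La$ of $\lambda$.

\subsection*{Results}
Each triangle $R$ of $\St-\lt$ carries three flags, one at each vertex. The Lie algebra of their common stabilizer in $\SL_n(\R)$ is identified, through eigenvalues, with a subspace $\fs_R\subset\R^n$; see \S\ref{sec:inj}. Let $K_\rho\subset\CO$ be the subspace of cocycles of the form
\[
(P,Q)\mapsto a_Q-a_P,\qquad\text{where } a_R\in\fs_R \text{ and } a_{\gamma R}=a_R \text{ for all } R \text{ and all } \gamma\in\Gamma .
\]

\begin{thm}\label{thm:main}\textsc{(Cataclysm Theorem)}
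Let $\rho$ be Anosov and let $\lambda$ be maximal. Dreyer's formulas \eqref{eq:product} and \eqref{eq:rho} define, on a neighborhood $\UU$ of $0\in\CO$, a continuous map
\[
\Lambda\colon\UU\to\Rep^{\mathrm{Anosov}}_{\PSL_n(\R)}(S),\qquad \eps\mapsto\Lambda^\eps\rho,
\]
with the following properties.
\begin{enumerate}
\item $\Lambda^0\rho=\rho$, and for $n=2$ the map $\Lambda$ is Thurston's cataclysm.
\item $\Lambda^\eps\rho=\Lambda^{\eps'}\rho$ if and only if $\eps'-\eps\in K_\rho$.
\item $\Lambda$ is injective if and only if the three flags of every triangle have finite stabilizer in $\SL_n(\R)$. This holds whenever $\rho$ is Hitchin, and in particular when $n=2$.
\end{enumerate}
\end{thm}

The statement in \cite{Dr} asserts that $\Lambda$ is injective for every Anosov $\rho$. \emph{That clause is false.} Pfeil \cite{Pf} found reducible representations whose cataclysm map is constant on a subspace, and Example~\ref{ex:counter} verifies this for $n=3$. Theorem~\ref{thm:main} contains the rest of Dreyer's statement, and proves injectivity in every case where it is true.

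The same method gives Dreyer's formula for the length functions $\ell^\rho_i$.

\begin{thm}\label{thm:length}\textsc{(Variation of the lengths)}
Let $\eps=(\eps_1,\dots,\eps_n)\in\UU$ and $\rho'=\Lambda^\eps\rho$. Then $\ell_i^{\rho'}(\alpha)=\ell_i^\rho(\alpha)+\tau(\alpha,\eps_i)$ for every transverse cocycle $\alpha$ for $\La$, where $\tau$ is Thurston's intersection number.
\end{thm}

The proofs rest on one observation. Along a transverse arc, the shearing map $\varphi_R$ that moves a triangle $R$ is a very irregular function of $R$. But once it is divided by the obvious diagonal matrix, it becomes a H\"older function of the leaves, and \emph{this property determines it} up to a constant factor. The property visibly survives restricting, reversing and translating the arc. The identities between shearing maps therefore follow from uniqueness.

\subsection*{Remarks}
In \cite{Dr}, following \cite{Bo1}, the composition law is proved by introducing a second sequence of products, built on auxiliary geodesics, and estimating its distance to the first. Injectivity and the length formula go through the convergence and evaluation of a further series, and the length formula also needs the extension of a $1$--form across the triangles. None of these steps occurs below, where only one infinite product is estimated.

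Pfeil \cite{Pf} extended Dreyer's construction to $\theta$--Anosov representations in semisimple groups, and Jung \cite{Ju} studied its continuity with respect to twisted measured laminations. Pfeil also proved that $\eps$ is determined by the deformed homomorphism when the stabilizers of the triangles are trivial \cite[Corollaries 7.8 and 7.9]{Pf}. Our use of these stabilizers follows hers, and part (2) of Theorem~\ref{thm:main} sharpens her criterion to a description of all fibres.

Several other ingredients are borrowed. The product \eqref{eq:product} is due to Bonahon and Dreyer \cite{Bo1,Dr}, and Proposition~\ref{pro:flags} is stated in \cite{Dr} and \cite{Pf}. Lemma~\ref{lem:gap} is a case of Bonahon's gap lemma \cite{Bo2}, and Lemma~\ref{lem:est} is a form of his estimates in \cite{Bo1}. All of these are proved again here. H\"older regularity was used to characterize a different family of maps, the slithering maps, in \cite[\S5.1]{BD}; see also the H\"older extendable maps of \cite{MMMZ}. Our contribution is to characterize the shearing maps themselves in this way, and to derive the theorems from that characterization.

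\section{Anosov representations}\label{sec:Anosov}

For an oriented geodesic $g\subset\St$, let $x_g^\pm$ be its endpoints and $\bar g$ its reverse. For $a\in\R^n$, let $\bar a=(a_n,\dots,a_1)$ and $|a|=\max|a_i|$. Put $\fa=\{a\in\R^n:\sum a_i=0\}$.

Given $\rho$, choose Euclidean norms $\|\cdot\|_u$ on $\R^n$ that depend smoothly on $u\in T^1\St$ and satisfy $\|\rho(\gamma)X\|_{\gamma u}=\|X\|_u$. Write $u_t$ for the geodesic flow. The representation $\rho$ is \emph{Anosov} if there are a continuous equivariant family of line decompositions $\R^n=V_1(g)\oplus\dots\oplus V_n(g)$ and constants $A,b>0$ such that
\begin{equation}\label{eq:anosov}
\frac{\|X_j\|_{u_t}}{\|X_i\|_{u_t}}\ \geq\ Ae^{bt}\,\frac{\|X_j\|_{u}}{\|X_i\|_{u}}
\end{equation}
whenever $i<j$, $t\geq0$, $u$ directs $g$, and $X_i\in V_i(g)$ and $X_j\in V_j(g)$ are nonzero. We use the following standard facts; see \cite{La}, \cite[Theorem 5.13]{GW} and \cite[Theorem 6.1]{BCLS}.

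\begin{thm}\label{thm:Labourie}
\begin{enumerate}
\item If $\rho$ is Anosov, the lines $V_i(g)$ are unique and $V_i(\bar g)=V_{n+1-i}(g)$. There is an equivariant flag curve $\F=\F_\rho$, H\"older of some exponent $\nu\in(0,1]$, with $\F^{(m)}(x_g^+)=V_1(g)\oplus\dots\oplus V_m(g)$.
\item Anosov representations form an open subset of $\Hom(\Gamma,\PSL_n(\R))$, on which $\rho\mapsto\F_\rho$ is continuous for the uniform topology.
\item A Hitchin representation is Anosov. It satisfies $\F^{(p)}(x)\oplus\F^{(q)}(y)\oplus\F^{(r)}(z)=\R^n$ whenever $x,y,z$ are distinct and $p+q+r=n$.
\end{enumerate}
\end{thm}

Fix an Anosov $\rho$. Since $V_i(g)=\F^{(i)}(x_g^+)\cap\F^{(n+1-i)}(x_g^-)$, the projections $p_i(g)$ onto the summands $V_i(g)$ are locally $\nu$--H\"older in $g$. For $a\in\fa$, set
\[
T_g^a=\sum_i e^{a_i}p_i(g)\in\SL_n(\R).
\]
This map fixes the two flags $\F(x_g^\pm)$, and
\[
T_g^{a+a'}=T_g^aT_g^{a'},\qquad T_{\bar g}^a=T_g^{\bar a},\qquad T_{\gamma g}^a=\rho(\gamma)T_g^a\rho(\gamma)^{-1}.
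\]

\section{Preliminaries}

\subsection{Triangles and leaves}
Fix a maximal geodesic lamination $\lambda$. A \emph{triangle} is a component $R$ of $\St-\lt$, and $c_R$ is its centre. There are $2|\chi(S)|$ triangles modulo $\Gamma$.

Let $P\neq Q$ be triangles, and let $k$ be the geodesic segment from $c_P$ to $c_Q$. We use the following notation.
\begin{itemize}
\item $\LL_{PQ}$ is the compact set of leaves separating $P$ from $Q$, each oriented so that the angle from $k$ to the leaf is positive.
\item $\PP_{PQ}$ is the set of triangles separating $P$ from $Q$. We put $[P,Q]=\PP_{PQ}\cup\{P,Q\}$ and $[P,P]=\{P\}$.
\item Leaves and triangles are ordered along $k$. Each $R\in\PP_{PQ}$ has two sides $g_R^-<g_R^+$ in $\LL_{PQ}$. The first and last leaves are a side $g_P^+$ of $P$ and a side $g_Q^-$ of $Q$.
\item $|g-h|$ is the length of the part of $k$ between two leaves, and $w_R=|g_R^+-g_R^-|$.
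\end{itemize}

Disjoint geodesics through nearby points are nearly parallel: the direction of the leaves of $\lt$ is a locally Lipschitz function of the point. So $|g-h|$ is bi-Lipschitz equivalent on $\LL_{PQ}$ to any Riemannian distance on the space of geodesics, and H\"older continuity does not depend on $k$. By Gauss--Bonnet, $\lambda$ has zero area, and the Lipschitz property then shows that $k\cap\lt$ has zero length (see also \cite{BS}). Thus sides of triangles are dense in $\LL_{PQ}$, and
\begin{equation}\label{eq:null}
|g-h|=\sum_{g<R<h}w_R\qquad\text{for } g\leq h .
\end{equation}

\begin{lem}\label{lem:median}
For any triangles $P,Q,R$, the intervals $[P,Q]$, $[Q,R]$ and $[P,R]$ have a common triangle $M$.
\end{lem}

\begin{proof}
If no leaf separates $P$ from both $Q$ and $R$, take $M=P$. Otherwise, let $g$ be the last leaf of $\LL_{PQ}\cap\LL_{PR}$. All leaves near $g$ also separate $P$ from $Q$ and $R$, so $g$ is isolated on its far side and bounds a triangle $M\in[P,Q]\cap[P,R]$ there. By the choice of $g$, no leaf separates $M$ from both $Q$ and $R$. Hence $M\in[Q,R]$.
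\end{proof}

\subsection{Transverse cocycles}
An element of $\CO$ is an $\fa$--valued transverse cocycle $\eps=(\eps_1,\dots,\eps_n)$ for $\La$ such that reversing the leaves sends $\eps_i$ to $-\eps_{n+1-i}$. As usual \cite{Bo1,Dr}, we record it by its value $\eps(P,Q)$ on the segment $k$, lifted piece by piece so as to cross $\La$ positively. This identifies $\CO$ with the space of $\Gamma$--invariant $\fa$--valued functions on pairs of triangles such that
\begin{equation}\label{eq:cocycle}
\eps(P,Q)=\eps(P,R)+\eps(R,Q)\ \text{ for } R\in[P,Q],\qquad \eps(Q,P)=-\overline{\eps(P,Q)} .
\end{equation}
This space is finite dimensional \cite{Bo2}, and we fix a norm $\|\cdot\|$ on it.

\subsection{Two estimates}
Below, $C$ denotes constants that may depend on $\rho$, $P$ and $Q$, but not on $R$ or $\eps$.

\begin{lem}\label{lem:est}
There is a constant $C_0>0$, independent of $P$ and $Q$, such that:
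\begin{enumerate}
\item $\sum_{R\in\PP_{PQ}}w_R^s<\infty$ for every $s>0$;
\item $|\eps(P,R)|\leq\|\eps\|\bigl(C+C_0\log(1/w_R)\bigr)$ for all $R\in\PP_{PQ}$ and $\eps\in\CO$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_R$ be the point where $k$ enters $R$, and let $r_R=d(z_R,c_R)$. The leaves cross $k$ at angles bounded away from $0$ and $\pi$, and an ideal triangle has width $O(e^{-r})$ at distance $r$ from its centre. Hence
\begin{equation}\label{eq:width}
w_R\leq Ce^{-r_R}.
\end{equation}

(1) In a closed ideal triangle, the points whose distance to the centre lies in $[m,m+1]$ form at most three sets, of universally bounded diameter $D$. Only finitely many $\gamma\in\Gamma$ move a point of $k$ by at most $D+\mathrm{length}(k)$, and their number bounds the number of translates of such a set that meet $k$. There are finitely many triangles modulo $\Gamma$, so the number of $R$ with $r_R\in[m,m+1]$ is bounded independently of $m$. Now apply \eqref{eq:width}.

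(2) Call three triangles \emph{aligned} if one lies in the interval spanned by the other two. By \eqref{eq:cocycle}, the symmetric function $|\eps(\cdot,\cdot)|$ satisfies the triangle inequality on aligned triples. Three triangles that meet a ball of radius $\frac12$ are aligned. Indeed, they would otherwise lie in three disjoint half-planes, each subtending an angle of at least $2\arccos(\tanh\frac12)>2\pi/3$ at the centre of the ball.

Choose a $\Gamma$--invariant set $Z\subset\St-\lt$, finite modulo $\Gamma$ and containing the centres of all triangles, such that the open balls $B(x,\frac14)$ with $x\in Z$ cover $\St$. Let $P_x$ be the triangle containing $x$. The pairs $x,y\in Z$ with $d(x,y)\leq1$ are finite in number modulo $\Gamma$. So they all satisfy $|\eps(P_x,P_y)|\leq C_1\|\eps\|$, with $C_1$ independent of $P$ and $Q$.

Take $x\in Z$ with $z_R\in B(x,\frac14)$. Divide the segment from $z_R$ to $c_R$ by points $z_0=z_R,\dots,z_m=c_R$ into $m\leq4r_R+1$ steps of length at most $\frac14$. Pick $x_j\in Z\cap B(z_j,\frac14)$, with $x_0=x$ and $x_m=c_R$. The triangles $P_{x_j}$, $P_{x_{j+1}}$ and $R$ all meet $B(z_j,\frac12)$, so $|\eps(P_{x_j},R)|\leq C_1\|\eps\|+|\eps(P_{x_{j+1}},R)|$. Since $P_{x_m}=R$, we obtain
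\[
|\eps(P_x,R)|\leq C_1(4r_R+1)\|\eps\|.
\]
Finally, only finitely many balls $B(x,\frac14)$ meet $k$. For each of them, fix a triangle $R_x$ that meets $k\cap B(x,\frac14)$. The triples $(P,R_x,R)$ and $(R_x,P_x,R)$ are aligned, so
\[
|\eps(P,R)|\leq|\eps(P,R_x)|+|\eps(R_x,P_x)|+|\eps(P_x,R)|\leq(C+4C_1r_R)\|\eps\|.
\]
By \eqref{eq:width}, we may take $C_0=4C_1$.
\end{proof}

\begin{lem}\label{lem:gap}
A H\"older function $f$ on $\LL_{PQ}$ with $f(g_R^-)=f(g_R^+)$ for all $R\in\PP_{PQ}$ is constant.
\end{lem}

\begin{proof}
Let $s\leq1$ be a H\"older exponent of $f$, and let $g<h$. A finite set $I$ of triangles between $g$ and $h$ cuts the leaves from $g$ to $h$ into intervals $J$, and $f$ does not jump across the cuts. By \eqref{eq:null} and the subadditivity of $t\mapsto t^s$,
\[
\|f(h)-f(g)\|\leq \mathrm{const}\sum_J|J|^s\leq\mathrm{const}\sum_{g<R<h,\ R\notin I}w_R^s .
\]
As $I$ grows, this tends to $0$ by Lemma~\ref{lem:est}(1).
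\end{proof}

\section{Cataclysms}

Let $\VV\subset\CO$ be the ball $\|\eps\|<\nu/(4C_0)$. It does not depend on $P$ or $Q$.

\subsection{Shearing maps}
A family $(\varphi_R)_{R\in[P,Q]}$ in $\SL_n(\R)$ is \emph{$\eps$--sheared from $P$ to $Q$} if there is a H\"older map $\psi\colon\LL_{PQ}\to\SL_n(\R)$ such that
\begin{equation}\label{eq:sheared}
\varphi_R=\psi(g)\,T_g^{\eps(P,R)}\qquad\text{whenever } g\in\LL_{PQ}\text{ is a side of } R .
\end{equation}
By density, the family determines $\psi$. We call $\psi$ its \emph{regular part}.

\begin{pro}\label{pro:exist}
For $\eps\in\VV$ and $P\neq Q$, there is a family that is $\eps$--sheared from $P$ to $Q$. It is unique up to left multiplication by a constant. If we normalize it by $\varphi_P=\Id$, its regular part depends continuously on $\eps$ for the uniform topology, and equals $\Id$ at $\eps=0$.
\end{pro}

\begin{proof}
Let $(\varphi_R)$ and $(\varphi'_R)$ be two such families. The H\"older map $\psi'\psi^{-1}$ takes the value $\varphi_R'\varphi_R^{-1}$ on each side of $R$ in $\LL_{PQ}$. By Lemma~\ref{lem:gap} it is constant, which proves uniqueness.

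For existence, let $R\in\PP_{PQ}$ and $a=\eps(P,R)$, and put
\[
A_R=T^a_{g_R^-}T^{-a}_{g_R^+}-\Id=\bigl(T^a_{g_R^-}-T^a_{g_R^+}\bigr)T^{-a}_{g_R^+}.
\]
The $p_i$ are $\nu$--H\"older, so Lemma~\ref{lem:est}(2) gives, in the operator norm and uniformly for $\eps\in\VV$,
\begin{equation}\label{eq:A}
\|A_R\|\leq Ce^{2|a|}w_R^\nu\leq Cw_R^{\nu/2}.
\end{equation}
Thus $\sum\|A_R\|<\infty$. For any $I\subset\PP_{PQ}$, the ordered product
\[
\Pi_I=\prod_{R\in I}(\Id+A_R)=\sum_{m\geq0}\ \sum_{R_1<\dots<R_m\text{ in }I}A_{R_1}\cdots A_{R_m}
\]
therefore converges absolutely, and $\|\Pi_I-\Id\|\leq\exp\bigl(\sum_I\|A_R\|\bigr)-1$. It is the limit of its finite subproducts, so it lies in $\SL_n(\R)$. Also $\Pi_{I\cup J}=\Pi_I\Pi_J$ when $I$ precedes $J$.

Set $\psi(g)=\Pi_{\{R<g\}}$. For $g<h$,
\[
\|\psi(h)-\psi(g)\|\leq C\sum_{g<R<h}w_R^{\nu/2}\leq C\,|g-h|^{\nu/4}\sum_{R\in\PP_{PQ}}w_R^{\nu/4},
\]
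so $\psi$ is H\"older. The relation $\psi(g_R^+)=\psi(g_R^-)(\Id+A_R)$ says that the two sides of $R$ give the same value in \eqref{eq:sheared}. Hence \eqref{eq:sheared} defines a sheared family, with $\varphi_P=\Id$. Each $A_R$ is continuous in $\eps$ and vanishes at $\eps=0$, so the last assertion follows from \eqref{eq:A} by dominated convergence.
\end{proof}

Define the \emph{shearing map} $\varphi_{PQ}=\varphi_P^{-1}\varphi_Q$, using any family sheared from $P$ to $Q$, and put $\varphi_{PP}=\Id$. The proof above shows that
\begin{equation}\label{eq:product}
\varphi_{PQ}=\Bigl(\prod_{R\in\PP_{PQ}}T^{\eps(P,R)}_{g_R^-}\,T^{-\eps(P,R)}_{g_R^+}\Bigr)\,T^{\eps(P,Q)}_{g_Q^-},
\end{equation}
which is the shearing map of \cite{Dr}.

\subsection{The composition law}

\begin{pro}\label{pro:comp}
For $\eps\in\VV$, all triangles $P,Q,R$ and all $\gamma\in\Gamma$,
\[
\varphi_{PQ}\varphi_{QR}=\varphi_{PR},\qquad\varphi_{\gamma P\,\gamma Q}=\rho(\gamma)\varphi_{PQ}\rho(\gamma)^{-1}.
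\]
Moreover, for $P\neq Q$ the family $(\varphi_{PR})_{R\in[P,Q]}$ is $\eps$--sheared from $P$ to $Q$.
\end{pro}

\begin{proof}
Equivariance is clear from \eqref{eq:product}. Let $(\varphi_R)$ be sheared from $P$ to $Q$, with regular part $\psi$. We make two observations.

If $P'<Q'$ lie in $[P,Q]$, the restricted family is sheared from $P'$ to $Q'$, with regular part $\psi(g)T_g^{\eps(P,P')}$. Indeed, $\eps(P,R)=\eps(P,P')+\eps(P',R)$ for $R\in[P',Q']$.

The family is also sheared from $Q$ to $P$, with regular part $\bar g\mapsto\psi(g)T_g^{\eps(P,Q)}$. Indeed, \eqref{eq:cocycle} gives $T_{\bar g}^{\eps(Q,R)}=T_g^{-\eps(R,Q)}=T_g^{-\eps(P,Q)}T_g^{\eps(P,R)}$.

It follows that $\varphi_{P'Q'}=\varphi_{P'}^{-1}\varphi_{Q'}$ for all $P',Q'\in[P,Q]$, in either order. This proves the last assertion, the identity $\varphi_{QP}=\varphi_{PQ}^{-1}$, and the composition law for aligned triples. For a general triple, take $M$ as in Lemma~\ref{lem:median}. Then
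\[
\varphi_{PQ}\varphi_{QR}=\varphi_{PM}\varphi_{MQ}\varphi_{QM}\varphi_{MR}=\varphi_{PM}\varphi_{MR}=\varphi_{PR}.\qedhere
\]
\end{proof}

\subsection{The deformation}\label{sec:def}
Fix a triangle $P_0$ and put $\Phi_R=\varphi_{P_0R}$. Since $\Phi_R=\Phi_P\varphi_{PR}$, this family is $\eps$--sheared on every interval $[P,Q]$. Define
\begin{equation}\label{eq:rho}
\rho_\eps(\gamma)=\Phi_{\gamma P_0}\,\rho(\gamma).
\end{equation}
By Proposition~\ref{pro:comp}, we have in $\PSL_n(\R)$
\begin{equation}\label{eq:equiv}
\Phi_{\gamma R}=\Phi_{\gamma P_0}\,\varphi_{\gamma P_0\,\gamma R}=\rho_\eps(\gamma)\,\Phi_R\,\rho(\gamma)^{-1}.
\end{equation}
Taking $R=\gamma'P_0$ shows that $\rho_\eps(\gamma\gamma')=\rho_\eps(\gamma)\rho_\eps(\gamma')$. Replacing $P_0$ by $P_1$ conjugates $\rho_\eps$ by $\varphi_{P_1P_0}$. We let $\Lambda^\eps\rho$ be the conjugacy class of $\rho_\eps$.

By Proposition~\ref{pro:exist}, $\rho_\eps$ is continuous in $\eps$ and $\rho_0=\rho$. By Theorem~\ref{thm:Labourie}(2), $\rho_\eps$ is Anosov for small $\eps$.

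If $n=2$, then $\eps=(\eps_1,-\eps_1)$, and \eqref{eq:cocycle} says that $\eps_1$ is a transverse cocycle for $\lambda$ itself. The map $T_g^{(t,-t)}$ is the translation of length $2t$ along the geodesic from $\F(x_g^-)$ to $\F(x_g^+)$. So \eqref{eq:product} and \eqref{eq:rho} are the formulas that define Thurston's cataclysm in \cite[\S5]{Bo1}, for the cocycle $2\eps_1$ (up to the sign convention for shears). This proves the existence and continuity of $\Lambda$, and part (1) of Theorem~\ref{thm:main}.

\section{Cataclysms and flag curves}

\begin{pro}\label{pro:flags}
There is a ball $\UU\subset\VV$ about $0$ such that, for $\eps\in\UU$, the representation $\rho_\eps$ is Anosov and $\F_{\rho_\eps}(x)=\Phi_R\F_\rho(x)$ for every vertex $x$ of every triangle $R$.
\end{pro}

\begin{proof}
Let $V_i'$ and $\|\cdot\|'_u$ be the lines and norms of $\rho_\eps$. For a triangle $R$ and a side $g$ of $R$, with either orientation, put $E(R,g)=\Phi_R\F_\rho(x_g^+)$. By \eqref{eq:equiv}, $E$ is $\rho_\eps$--equivariant.

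Let $B\subset\St$ be a compact set whose translates cover $\St$. Every leaf separates $P_0$ from some triangle $Q$, and so do all nearby leaves. Hence finitely many sets $\LL_{P_0Q}$ contain, up to orientation, all the leaves that meet $B$. If $g$ is such a leaf and a side of $R$, then $E(R,g)=\psi(g)\F_\rho(x_g^+)$, where $\psi$ is the regular part of $\Phi$ on the relevant interval $[P_0,Q]$. This is because the maps $T_g^a$ fix both flags $\F_\rho(x_g^\pm)$. As $\eps\to0$, we have $\psi(g)\to\Id$ and $V_i'(g)\to V_i(g)$, uniformly over these leaves.

So there is a ball $\UU$ with the following property. For $\eps\in\UU$, for every pair $(R,g)$ with $g$ meeting $B$, and for every $m$, the subspace $E^{(m)}(R,g)$ is the graph of a linear map
\[
L\colon\bigoplus_{i\leq m}V_i'(g)\to\bigoplus_{j>m}V_j'(g)
\]
whose components $V'_i(g)\to V'_j(g)$ have Euclidean norm at most $1$.

By equivariance, $E^{(m)}(R,g)$ is such a graph for every pair $(R,g)$, and the norms of the components of $L$ for $\|\cdot\|'_u$ are bounded as $u$ runs along $g$. But by \eqref{eq:anosov}, the norm of a nonzero map $V_i'(g)\to V_j'(g)$ with $i<j$ is unbounded along $g$. Hence $L=0$, that is, $E(R,g)=\F_{\rho_\eps}(x_g^+)$.
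\end{proof}

\section{Geometric properties of cataclysms}

\subsection{The fibres of the cataclysm map}\label{sec:inj}
For a triangle $R$, let $\fs_R$ be the space of those $a\in\fa$ for which $\sum a_ip_i(g)$, or equivalently $T_g^a$, is the same for all six oriented sides $g$ of $R$. Then $\fs_{\gamma R}=\fs_R$. Comparing $g$ with $\bar g$ shows that $\bar a=a$ on $\fs_R$. So the functions $(P,Q)\mapsto a_Q-a_P$ that make up $K_\rho$ do satisfy \eqref{eq:cocycle}.

\begin{lem}\label{lem:stab}
Suppose that $s\in\GL_n(\R)$ has determinant $\pm1$ and fixes the three flags of $R$. Then there is $a\in\fs_R$ such that $s$ acts on $V_i(g)$ by $\pm e^{a_i}$, for every $i$ and every oriented side $g$ of $R$.

The three flags have finite stabilizer in $\SL_n(\R)$ if and only if $\fs_R=0$. This holds if $\rho$ is Hitchin.
\end{lem}

\begin{proof}
The map $s$ preserves each $V_i(g)$, and acts on it by some $\pm e^{a_i(g)}$. These are the eigenvalues of $s$ on the successive quotients of $\F(x_g^+)$, and also, in reverse order, on those of $\F(x_g^-)$. So $a(g)$ does not change when we replace $g$ by another side with the same positive endpoint, or with the same negative endpoint. Such moves connect all six oriented sides, so $a(g)=a$ is constant. Since $T_g^{2a}=s^2$ for all six, $a\in\fs_R$.

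If $\fs_R=0$, the stabilizer therefore consists of diagonal sign matrices. Conversely, if $0\neq a\in\fs_R$, it contains the one-parameter group $T_g^{ta}$.

Let $\rho$ be Hitchin, let $a\in\fs_R$, and let $z$ be the vertex opposite $g$. Then $T_g^a$ preserves the line $\F^{(1)}(z)$. By Theorem~\ref{thm:Labourie}(3), this line lies in none of the hyperplanes $\bigoplus_{j\neq i}V_j(g)=\F^{(i-1)}(x_g^+)\oplus\F^{(n-i)}(x_g^-)$. So $T_g^a$ is scalar, and $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (2) and (3) remain. Let $\eps,\eps'\in\UU$, with families $\Phi$ and $\Phi'$.

Suppose first that $\eps'(P,Q)-\eps(P,Q)=a_Q-a_P$, with $a_R\in\fs_R$ invariant under $\Gamma$. Put $s_R=T_g^{a_R}$, for any side $g$ of $R$. If $\Phi$ has regular part $\psi$ on $[P,Q]$, then
\[
\Phi_Rs_R=\bigl(\psi(g)T_g^{a_P}\bigr)T_g^{\eps'(P,R)},
\]
so $(\Phi_Rs_R)$ is $\eps'$--sheared. By uniqueness, $\Phi'_R=s_{P_0}^{-1}\Phi_Rs_R$. Since $s_{\gamma P_0}=\rho(\gamma)s_{P_0}\rho(\gamma)^{-1}$, we get $\rho_{\eps'}=s_{P_0}^{-1}\rho_\eps s_{P_0}$.

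Conversely, suppose that $\rho_\eps=c\rho_{\eps'}c^{-1}$ with $\det c=\pm1$. Then $\F_{\rho_\eps}=c\F_{\rho_{\eps'}}$. By Proposition~\ref{pro:flags}, the map $s_R=\Phi_R^{-1}c\,\Phi_R'$ fixes the three flags of $R$. Let $a_R\in\fs_R$ be the vector given by Lemma~\ref{lem:stab}. By \eqref{eq:equiv}, $s_{\gamma R}=\pm\rho(\gamma)s_R\rho(\gamma)^{-1}$, so $a_{\gamma R}=a_R$.

Let $\psi$ and $\psi'$ be the regular parts of $\Phi$ and $\Phi'$ on $[P,Q]$. If $g\in\LL_{PQ}$ is a side of $R$, then $\psi(g)^{-1}c\,\psi'(g)=T_g^{\eps(P,R)}s_RT_g^{-\eps'(P,R)}$. Therefore
\[
\bigl|\mathrm{tr}\bigl(\psi(g)^{-1}c\,\psi'(g)\,p_i(g)\bigr)\bigr|=\exp\bigl(\eps_i(P,R)-\eps_i'(P,R)+(a_R)_i\bigr).
\]
The left side is a H\"older function of $g\in\LL_{PQ}$, and the right side depends only on $R$. By Lemma~\ref{lem:gap}, the function is constant. Comparing $R=P$ with $R=Q$ gives $\eps'(P,Q)-\eps(P,Q)=a_Q-a_P$. This proves (2).

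If every $\fs_R$ vanishes, then $K_\rho=0$. If some $\fs_R\neq0$, choose $a$ to be nonzero on the orbit of that triangle and zero on the other orbits. Since there is more than one orbit, this gives a nonzero element of $K_\rho$. Part (3) now follows from (2) and Lemma~\ref{lem:stab}.
\end{proof}

\begin{ex}\label{ex:counter}
The following representation was studied by Barbot \cite{Ba}, and its use here follows Pfeil \cite{Pf}. Let $r\colon\Gamma\to\SL_2(\R)$ lift the holonomy of $S$, and let $\rho=r\oplus1$ act on $\R^2\oplus\R$. It is Anosov: $V_1(g)$ and $V_3(g)$ are the lines of $\R^2$ given by the endpoints of $g$, and $V_2(g)=0\oplus\R$. For the natural norms, these three lines $V_1,V_2,V_3$ are scaled along $g$ by $e^{-t/2}$, $1$ and $e^{t/2}$.

Here $T_g^{(t,-2t,t)}=\mathrm{diag}(e^t,e^t,e^{-2t})$ for every $g$. So $\fs_R=\R\,(1,-2,1)$ for every $R$, and $\dim K_\rho=2|\chi(S)|-1>0$. For $\eps\in K_\rho$, one sees directly that the factors in the parentheses of \eqref{eq:product} cancel in pairs and that $\eps(P_0,\gamma P_0)=0$. Hence $\rho_\eps=\rho$.

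The injectivity argument of \cite[\S5.1]{Dr} recovers $\eps$ from the shearing maps. This example shows that the shearing maps need not be determined by $\rho_\eps$.
\end{ex}

\begin{rem}
Theorem~\ref{thm:main} also holds if the character variety is taken in the sense of geometric invariant theory. Its points are then the closed orbits, that is, the classes of semisimple representations, so we take $\rho$ semisimple.

If $g$ is the axis of $\gamma$, then $\rho(\gamma)$ has distinct eigenvalues on the lines $V_i(g)$, by \eqref{eq:anosov}. So every $\rho$--invariant subspace is preserved by $T_g^a$. Axes are dense among geodesics, so the subspace is preserved by all the $T_g^a$, and hence by $\rho_\eps$. Irreducibility of each summand is an open condition. After shrinking $\UU$, every $\rho_\eps$ is thus semisimple, and two of them give the same point exactly when they are conjugate.
\end{rem}

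\subsection{Variation of the length functions}
We first recall the definitions from \cite[\S5]{Dr}. Let $\widehat U$ be a train track neighborhood of $\La$. It consists of finitely many rectangles $e$, the branches, glued along disjoint transverse arcs $\sigma$, the switches. We orient the switches so that they cross $\La$ positively. The leaves run through each branch $e$ from a switch $\sigma(e)$ to a switch $\sigma'(e)$.

By Bonahon \cite{Bo2}, a transverse cocycle $\alpha$ for $\La$ defines on each transverse arc $k$ a linear functional $\alpha_k$ on the H\"older functions on $k\cap\La$. These functionals are invariant under sliding along the leaves, are additive under cutting $k$, and satisfy $\alpha_k(1)=\alpha(k)$. Write $\alpha_e$ and $\alpha(e)$ for the functional and the weight of an arc that crosses $e$ once.

Fix $i$. If a leaf $g$ enters and leaves a lift of $e$ with unit tangent vectors $u$ and $u'$, put $h_e(g)=\log\bigl(\|X\|_u/\|X\|_{u'}\bigr)$, where $0\neq X\in V_i(g)$. The $i$--th length is
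\[
\ell^\rho_i(\alpha)=\sum_e\alpha_e(h_e).
\]

Thurston's form $\tau(\alpha,\beta)$ is the algebraic intersection number in $\widehat U$ of the cycles $\sum\alpha(e)e$ and $\sum\beta(e)e$. Let $\kappa_e$ be the path that starts at the initial point of $\sigma(e)$, follows $\sigma(e)$ until it reaches $e$, runs along the edge of $e$, and returns along $\sigma'(e)$ to the initial point of $\sigma'(e)$. The first cycle is homologous to $\sum\alpha(e)\kappa_e$. The path $\kappa_e$ crosses $\La$ positively in its first piece, negatively in its last piece, and nowhere else. Let $\beta(\kappa_e)$ be the weight of the first piece minus that of the last. Then
\[
\tau(\alpha,\beta)=\sum_e\alpha(e)\,\beta(\kappa_e).
\]

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Primes on $V_i$, $h_e$ and the norms refer to $\rho_\eps$. A lift to $\St$ of a switch $\sigma$ runs from a triangle $P_\sigma$ to a triangle $Q_\sigma$. Let $\psi_\sigma$ be the regular part of $\Phi$ on $[P_\sigma,Q_\sigma]$. By Proposition~\ref{pro:flags}, $\psi_\sigma(g)V_i(g)=V_i'(g)$ when $g$ is a side of a triangle, and hence for all $g$ by density. Put
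\[
v_\sigma(g)=\log\frac{\|\psi_\sigma(g)X\|'_u}{\|X\|_u},
\]
where $0\neq X\in V_i(g)$ and $u$ directs $g$ at its intersection with $\sigma$. This is a H\"older function on $\sigma\cap\La$. By \eqref{eq:equiv}, it does not depend on the lift.

Now lift a branch $e$ together with its switches $\sigma=\sigma(e)$ and $\sigma'=\sigma'(e)$. Every triangle $R$ that meets this lift satisfies $\eps(P_\sigma,R)-\eps(P_{\sigma'},R)=\eps(\kappa_e)$. So \eqref{eq:sheared} and density give $\psi_{\sigma'}(g)=\psi_\sigma(g)T_g^{\eps(\kappa_e)}$ for all leaves $g$ through $e$. Computing $h'_e$ with the vector $\psi_\sigma(g)X$, we find
\[
h_e'-h_e=v_{\sigma(e)}-v_{\sigma'(e)}+\eps_i(\kappa_e).
\]
Apply $\alpha_e$ and sum over $e$. At each switch $\sigma$, the outgoing branches contribute $\alpha_\sigma(v_\sigma)$ and the incoming ones contribute $-\alpha_\sigma(v_\sigma)$. What remains is
\[
\ell_i^{\rho_\eps}(\alpha)-\ell_i^\rho(\alpha)=\sum_e\alpha(e)\,\eps_i(\kappa_e)=\tau(\alpha,\eps_i).\qedhere
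\]
\end{proof}

\end{document}
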